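\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A contracting homotopy for twisted homology]{A contracting homotopy for the
twisted homology of the mirabolic nilradical}
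\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derivatives of smooth admissible representations of $\GL(n,\R)$ and $\GL(n,\C)$
were introduced in \cite{AGS1}. They are built from a functor of twisted
coinvariants. In \cite{AGS2} the powers of this functor were shown to be exact
and to take Hausdorff values, and the highest derivatives of monomial
representations were computed.

We give short proofs of these results. The main observation is that the twisted
Koszul complex of any smooth representation of moderate growth of the mirabolic
group is a direct summand of a de Rham complex with Schwartz coefficients on a
vector space. Exactness and Hausdorffness thus follow from the Poincar\'e lemma.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein and Zelevinsky \cite{BZ} studied representations of $p$-adic general
linear groups by restricting them to the mirabolic subgroup and taking twisted
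coinvariants repeatedly. Aizenbud, Gourevitch and Sahi \cite{AGS1,AGS2} carried
this construction over to archimedean fields. There it is no longer formal that
twisted coinvariants are exact, or even that they are Hausdorff.

Let $F$ be $\R$ or $\C$, let $G_n=\GL(n,F)$, and let $\nu=|\det|_F$, where
$|\cdot|_F$ is the normalized absolute value. The mirabolic subgroup
$P_n\subset G_n$ is the stabilizer of the row $(0,\dots,0,1)$. We have
$P_n=G_{n-1}\ltimes V_n$ with $V_n=F^{n-1}$. Fix a non-trivial unitary character
$\theta$ of $F$ and put $\psi(v)=\theta(v_{n-1})$ for $v\in V_n$. The subgroup of
$G_{n-1}$ fixing $\psi$ is $P_{n-1}$. We identify $V_n$ with its Lie algebra and
denote differentials of representations by a dot. For a smooth representation
$\pi$ of $P_n$, $n\ge2$, put
$$\cN(\pi)=\Span\{\dot\pi(v)w-\dot\psi(v)w: v\in V_n,\ w\in\pi\},\qquad
\Phi(\pi)=\nu^{-1/2}\otimes\pi/\cN(\pi).$$
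No closure is taken. Then $\Phi(\pi)$ is a representation of $P_{n-1}$, and the
$k$-th derivative is $E^k=\Phi^{k-1}$.

Write $\Rep(H)$ for the category of smooth Fr\'echet representations of moderate
growth of a group $H$, and $\cM(G_n)\subset\Rep(G_n)$ for the subcategory of
admissible ones. We prove the two main theorems of \cite{AGS2}, the first of them
for all of $\Rep(P_n)$.

\begin{introthm}\label{thm:A}
Let $0<k\le n$.
\begin{enumerate}
\item The functor $E^k$ is exact on $\Rep(P_n)$, and in particular on $\cM(G_n)$.
\item For every $\pi\in\Rep(P_n)$, and in particular for every $\pi\in\cM(G_n)$,
the quotient topology on $E^k(\pi)$ is Hausdorff, and
$E^k(\pi)\in\Rep(P_{n-k+1})$.
\end{enumerate}
\end{introthm}
This is proved in \S\ref{sec:A}.

\begin{introthm}\label{thm:B}
Let $n_1,\dots,n_k$ be positive integers with sum $n$, and let $\chi_j$ be a
character of $G_{n_j}$. Then $V_{n-k+1}$ acts trivially on
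$E^k(\chi_1\times\dots\times\chi_k)$, and as representations of $G_{n-k}$
$$E^k(\chi_1\times\dots\times\chi_k)\cong
\chi_1|_{G_{n_1-1}}\times\dots\times\chi_k|_{G_{n_k-1}}.$$
\end{introthm}
This is proved in \S\ref{sec:B}.

\subsection{Structure of the proof}

\subsubsection{Exactness and Hausdorffness}
We consider the Koszul complexes of $\pi$ for all unitary characters of $V_n$
together. They form a family over $V_n^*$, and its Schwartz sections form a
complex. Since the orbit of $\psi$ is open, the group $G_{n-1}$ trivializes the
family near $\psi$. Hence the fiber at $\psi$ is a direct summand of the complex
of sections. On the other hand, the Fourier transform identifies the complex of
sections with the de Rham complex of $\pi$-valued Schwartz functions on $V_n$.
The usual homotopy on the latter therefore gives a continuous homotopy on the
fiber, and this proves both parts of Theorem \ref{thm:A}.

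\subsubsection{Monomial representations}
Theorem \ref{thm:A} requires no geometric model of $\pi$. So we can split off one
character and treat the product of the others as an abstract representation.
This leaves two $P_n$-orbits on a Grassmannian. The open orbit gives the answer,
and $E^k$ kills all jets along the closed one. The homotopy is functorial, which
takes care of the passage to jets of infinite order.

\subsection{Related results}
The case $k=n$ of Theorem \ref{thm:A} for $\cM(G_n)$ is in \cite{CHM}. The proof
in \cite{AGS2} follows \cite{CHM} in reducing to principal series by Casselman's
subrepresentation theorem. It then constructs a class of acyclic representations
stable under $\Phi$, using tempered equivariant bundles on Nash manifolds,
infinite filtrations and a relative Shapiro lemma. Our proof of Theorem
\ref{thm:A} uses none of these. Wu and Zhang \cite{WZ} construct
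Bernstein--Zelevinsky filtrations of admissible representations, and obtain a
Leibniz rule for highest derivatives of arbitrary products, up to
semisimplification.

The work closest to Theorem \ref{thm:A} is that of Chan, Wu, Yu and Zhang. They
prove that $\Phi(\pi)$ is Hausdorff for every $\pi\in\Rep(P_n)$
\cite[Proposition 1.9(2)]{CWYZ}, so the generality of part (2) is theirs. They
use actions of Schwartz algebras, following du Cloux \cite{dC}, and an
imprimitivity theorem which describes a part of $\pi$ as an induced
representation. The direct summand argument makes such a description
unnecessary, and treats all homological degrees at once.

The separate ingredients of that argument are classical. Viewing $\Phi$ as a
fiber over $V_n^*$ goes back to Bernstein and Zelevinsky. De Rham complexes with
Schwartz coefficients are used to compute homology in \cite{AG,AGS2,CS}, and the
homotopy in Lemma \ref{lem:Poincare} is the textbook one for compact supports
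\cite[\S4]{BT}. The induction in Theorem \ref{thm:B} follows the $p$-adic pattern
of \cite[\S4]{BZ}. Archimedean relatives of Lemmas \ref{lem:commute} and
\ref{lem:filtration} appear in \cite[Lemma 2.1]{Sahi} and \cite[\S3]{WZ}, and a
proof along these lines was anticipated in \cite[\S4]{AGS2}.

\subsection{Structure of the paper}
In \S\ref{sec:prel} we fix conventions. In \S\ref{sec:A} we state the key lemma,
deduce Theorem \ref{thm:A}, and prove the key lemma. The remaining sections
concern only Theorem \ref{thm:B}. In \S\ref{sec:B} we derive it from two lemmas on
induced representations, which are proved in \S\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prel}

\subsection{Smooth representations}
For $g\in G_n$ let $\|g\|$ be the sum of the operator norms of $g$ and $g^{-1}$.
Let $H\subset G_n$ be a closed subgroup. An object of $\Rep(H)$ is a continuous
representation $\pi$ on a Fr\'echet space, with smooth orbit maps, such that for
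every continuous seminorm $p$ there are a continuous seminorm $q$ and $N\ge0$ with
\begin{equation}\label{eq:growth}
p(\pi(g)w)\le\|g\|^Nq(w)\qquad(g\in H,\ w\in\pi).
\end{equation}
Morphisms are continuous equivariant linear maps. By the closed graph theorem,
the map $\pi\to C^\infty(H,\pi)$ sending a vector to its orbit map is continuous.
In particular the Lie algebra acts by continuous operators. Closed
subrepresentations, and quotients by them, are again in $\Rep(H)$.

A sequence is called exact if it is exact as a sequence of vector spaces. In the
abelian category $\cM(G_n)$ this is the categorical notion, because its morphisms
have closed images (\cite{Cas}, \cite[Chapter 11]{Wal}). Admissibility plays no
other role below.

\subsection{Schwartz functions}
Let $V$ be a real vector space with basis $e_1,\dots,e_m$, coordinates $x_j$ and
partial derivatives $\partial_j$. For a Fr\'echet space $W$, let $\Sc(V,W)$ be the
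Fr\'echet space of smooth maps $V\to W$ all of whose derivatives decrease rapidly
in every continuous seminorm. The Fourier transform is a topological isomorphism
$\Sc(V^*,W)\to\Sc(V,W)$. Indeed, the scalar estimates apply to each seminorm, and
the inversion formula can be tested against continuous functionals.

On the exterior algebra $\Lambda V$, let $\varepsilon_j$ be multiplication by
$e_j$ and let $\iota_j$ be contraction with $x_j$. Thus
$\iota_l\varepsilon_j+\varepsilon_j\iota_l$ is $1$ for $l=j$ and $0$ otherwise.

\section{Exactness and Hausdorffness (Proof of Theorem \ref{thm:A})}\label{sec:A}

Let $n\ge2$ and $\pi\in\Rep(P_n)$, and regard $V=V_n$ as a real vector space. The
Lie algebra homology of $V$ with coefficients in $\pi\otimes\psi^{-1}$ is the
homology of the Koszul complex
$$K=\Lambda V\otimes_\R\pi,\qquad
\delta=\sum_j\iota_j\otimes\bigl(\dot\pi(e_j)-\dot\psi(e_j)\bigr).$$
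Here $K_l=\Lambda^lV\otimes_\R\pi$, so that $K_0=\pi$ and $\delta K_1=\cN(\pi)$.

\begin{lem}[The key lemma]\label{lem:key}
There are continuous linear maps $h:K_l\to K_{l+1}$, $l\ge0$, functorial in $\pi$,
such that $\delta h+h\delta=1$ on $K_l$ for all $l>0$.
\end{lem}
The proof is given in \S\ref{subsec:key}.

\begin{cor}\label{cor:key}
The complex $K$ has no homology in positive degrees. The operator
$\Pi=1-\delta h$ on $K_0=\pi$ is a continuous projection with kernel $\cN(\pi)$,
functorial in $\pi$.
\end{cor}
\begin{proof}
The first assertion is immediate. On $K_1$ we have
$\Pi\delta=\delta(1-h\delta)=\delta\delta h=0$. Hence $\Pi$ kills $\cN(\pi)$ and
$\Pi^2=\Pi$. If $\Pi w=0$ then $w=\delta hw\in\cN(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The subspace $\cN(\pi)=\Ker\Pi$ is closed, so $\Phi$ maps $\Rep(P_n)$ to
$\Rep(P_{n-1})$. A short exact sequence of representations gives a short exact
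sequence of Koszul complexes. Their first homology vanishes, so $\Phi$ is exact
by the long exact sequence. Now iterate $k-1$ times.
\end{proof}

\subsection{The Poincar\'e lemma}
For a Fr\'echet space $W$ consider the complex
$$A(W)=\Lambda V\otimes_\R\Sc(V,W),\qquad d=\sum_j\iota_j\partial_j.$$
This is the de Rham complex with Schwartz coefficients, graded so that forms of
top degree have degree $0$.

\begin{lem}\label{lem:Poincare}
There is a continuous operator $\kappa$ of degree $1$ on $A(W)$, functorial in
$W$, with $d\kappa+\kappa d=1$ in positive degrees. In degree $0$ the image of $d$
is the kernel of $\int_V:\Sc(V,W)\to W$.
\end{lem}
\begin{proof}
Fix $\beta\in C_c^\infty(\R)$ with integral $1$, and put
$$I_jf=\beta(x_j)\int_\R f\,dx_j,\qquad
J_jf=\int_{-\infty}^{x_j}(f-I_jf)\,dx_j=-\int_{x_j}^{\infty}(f-I_jf)\,dx_j.$$
The first formula for $J_j$ gives rapid decrease for $x_j\le0$ and the second for
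$x_j\ge0$, so $J_j$ is a continuous operator on $\Sc(V,W)$. It commutes with
$\partial_l$ for $l\neq j$, while $\partial_jJ_j=1-I_j$ and $J_j\partial_j=1$.
Thus $\kappa_j=\varepsilon_jJ_j$ satisfies
$$d\kappa_j+\kappa_jd=1-\omega_j,\qquad\text{where }\omega_j=\iota_j\varepsilon_jI_j.$$
In particular $\omega_j$ commutes with $d$. For
$\kappa=\sum_j\omega_1\cdots\omega_{j-1}\kappa_j$ we get
$d\kappa+\kappa d=1-\omega_1\cdots\omega_m$. The product $\omega_1\cdots\omega_m$
vanishes in positive degrees, and in degree $0$ it sends $f$ to
$\beta(x_1)\cdots\beta(x_m)\int_Vf$. Since derivatives have integral zero, both
assertions follow.
\end{proof}

\subsection{The Koszul complex as a direct summand (Proof of Lemma \ref{lem:key})}
\label{subsec:key}
Write $\psi=e^{i\xi_0}$ with $\xi_0$ in the real dual $V^*$. For $\xi\in V^*$ put
$$\delta_\xi=\sum_j\iota_j\otimes\bigl(\dot\pi(e_j)-i\xi(e_j)\bigr).$$
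This operator on $K$ is independent of the basis, and $\delta_{\xi_0}=\delta$. We
make $\Sc(V^*,K)$ into a complex by setting $(Df)(\xi)=\delta_\xi f(\xi)$.

\smallskip\noindent
\emph{Step 1. The complex $(K,\delta)$ is a direct summand of $(\Sc(V^*,K),D)$.}
Let $G_{n-1}$ act diagonally on $K$. Since $\pi(g)\dot\pi(v)=\dot\pi(gv)\pi(g)$, we
have
\begin{equation}\label{eq:equiv}
g\,\delta_\xi=\delta_{g\xi}\,g.
\end{equation}
The orbit $G_{n-1}\xi_0=V^*\setminus\{0\}$ is open. So on a neighborhood $U$ of
$\xi_0$ in $V^*$ there is a smooth map $\xi\mapsto g_\xi\in G_{n-1}$ with
$g_\xi\xi_0=\xi$ and $g_{\xi_0}=1$. Fix $\phi\in C_c^\infty(U)$ with
$\phi(\xi_0)=1$, and define
$$s:K\to\Sc(V^*,K),\quad (sc)(\xi)=\phi(\xi)\,g_\xi c,\qquad\qquad
r:\Sc(V^*,K)\to K,\quad rf=f(\xi_0).$$
Since $\pi$ is smooth, $s$ is well defined and continuous. We have $Ds=s\delta$ by
\eqref{eq:equiv}, and clearly $rD=\delta r$ and $rs=1$.

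\smallskip\noindent
\emph{Step 2. The complex $(\Sc(V^*,K),D)$ is isomorphic to $(A(\pi),d)$.}
For $x\in V$ let $\pi(x)$ act on the second factor of $K$. Define
$T:\Sc(V^*,K)\to\Sc(V,K)=A(\pi)$ by
$$(Tf)(x)=\pi(x)\int_{V^*}e^{-i\xi(x)}f(\xi)\,d\xi.$$
For $u\in\Sc(V,K)$ we have
\begin{equation}\label{eq:leibniz}
\partial_j\bigl(\pi(\pm x)u(x)\bigr)=\pi(\pm x)\bigl(\partial_j\pm\dot\pi(e_j)\bigr)u(x).
\end{equation}
By \eqref{eq:growth} and \eqref{eq:leibniz}, multiplication by $\pi(x)$ and by
$\pi(-x)$ are continuous operators on $\Sc(V,K)$, and they are mutually inverse.
Hence $T$ is a topological isomorphism. By \eqref{eq:leibniz} again, $T$ carries
the operator $\dot\pi(e_j)-i\xi(e_j)$ to $\partial_j$. Thus $TD=dT$.

\smallskip\noindent
\emph{Step 3. The homotopy.}
Put $h=rT^{-1}\kappa Ts$, with $\kappa$ from Lemma \ref{lem:Poincare}. In positive
degrees
$$\delta h+h\delta=rT^{-1}(d\kappa+\kappa d)Ts=rs=1.$$
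The choices of $g_\xi$, $\phi$ and $\beta$ do not depend on $\pi$, so $h$ commutes
with all morphisms in $\Rep(P_n)$. \qed

\medskip
This completes the proof of Theorem \ref{thm:A}.

\begin{rem}
In the notation of \cite{AGS2}, the kernel of $\pi\to\Phi^k(\pi)$ is
$\mathfrak u_n^k(\pi\otimes(-\psi_n^k))$, where $\mathfrak u_n^k$ is the Lie algebra
of $V_{n-k+1}\cdots V_n$. So these subspaces are closed. Corollary \ref{cor:key}
and the Hochschild--Serre spectral sequence also give
$H_l(\mathfrak u_n^k,\pi\otimes(-\psi_n^k))=0$ for $l>0$.
\end{rem}

\begin{rem}
The proof of the key lemma applies without change to any Lie group $G\ltimes V$,
where $V$ is a vector group, and to any unitary character of $V$ with open
$G$-orbit. The bound \eqref{eq:growth} is needed only on $V$. It cannot be
dropped: $C^\infty(P_n)$ contains a $\psi$-eigenvector of $V_n$, which gives a
non-zero homology class of top degree.
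\end{rem}

\section{Derivatives of monomial representations (Proof of Theorem \ref{thm:B})}
\label{sec:B}

We need one more consequence of the key lemma.

\begin{cor}\label{cor:intersect}
Let $\pi^j$ be closed subrepresentations of $\pi\in\Rep(P_n)$. Then the
$E^k(\pi^j)$ are closed subrepresentations of $E^k(\pi)$, and
$E^k(\bigcap_j\pi^j)=\bigcap_jE^k(\pi^j)$.
\end{cor}
\begin{proof}
Identify $\Phi(\pi)$ with $\Pi\pi$ as a Fr\'echet space. By functoriality of
$\Pi$, for each closed subrepresentation $\pi'$ this identifies $\Phi(\pi')$ with
$\Pi\pi'=\pi'\cap\Pi\pi$. This gives the claim for $\Phi$, and we iterate.
\end{proof}

\subsection{Products for the mirabolic group}
By $\Ind_Q^H\eta$ we mean the space of smooth functions $f:H\to\eta$ with
$f(qg)=\eta(q)f(g)$ for $q\in Q$, on which $H$ acts by right translations. The
quotient $Q\backslash H$ will always be compact, and then $\Ind_Q^H$ maps $\Rep(Q)$
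to $\Rep(H)$.

Let $n=a+b$, and let $P_{(a,b)}\subset G_n$ be the block upper triangular subgroup
with Levi factor $G_a\times G_b$. We allow $a=0$, the group $G_0$ being trivial.
For $b\ge1$ put
$$Q_{a,b}=P_{(a,b)}\cap P_n=P_{(a,b-1)}\ltimes V_n.$$
This group maps onto $G_a\times P_b$. For a finite-dimensional
$\sigma\in\Rep(G_a)$, and for $\rho\in\Rep(G_b)$ and $\tau\in\Rep(P_b)$, set
$$\sigma\times\rho=\Ind_{P_{(a,b)}}^{G_n}\bigl(\sigma\nu^{b/2}\otimes\rho\nu^{-a/2}\bigr),
\qquad
\sigma*\tau=\Ind_{Q_{a,b}}^{P_n}\bigl(\sigma\nu^{(b-1)/2}\otimes\tau\nu^{-a/2}\bigr).$$
The first is normalized parabolic induction. By induction in stages,
$\chi_1\times\dots\times\chi_k=\chi_1\times(\chi_2\times\dots\times\chi_k)$.

Let $\eta$ be the representation from which $\sigma*\tau$ is induced. Restricting
functions to $G_{n-1}$ we get
\begin{equation}\label{eq:restrict}
(\sigma*\tau)|_{G_{n-1}}=\sigma\times(\tau|_{G_{b-1}}),\qquad
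(v\cdot f)(g)=\eta(gv)f(g)\quad(v\in V_n,\ g\in G_{n-1}),
\end{equation}
where $gv\in V_n$ denotes the linear action. In particular, if $V_b$ acts
trivially on $\tau$, then $V_n$ acts trivially on $\sigma*\tau$.

\begin{lem}\label{lem:commute}
If $b\ge2$ then $\Phi(\sigma*\tau)\cong\sigma*\Phi(\tau)$.
\end{lem}
The proof is given in \S\ref{subsec:commute}.

\begin{lem}\label{lem:filtration}
Let $a,b\ge1$, let $\chi$ be a character of $G_a$, and let $\rho\in\Rep(G_b)$. Then
$\pi=\chi\times\rho$ has closed $P_n$-subrepresentations
$\pi=\pi^0\supset\pi^1\supset\cdots$, with intersection $\pi^\infty$, such that
\begin{enumerate}[(i)]
\item $\pi^j/\pi^{j+1}\cong\sigma_j*(\rho|_{P_b})$ for some finite-dimensional
$\sigma_j\in\Rep(G_a)$;
\item $\Phi(\pi^\infty)\cong(\chi|_{G_{a-1}})*(\rho|_{P_b})$.
\end{enumerate}
\end{lem}
The proof is given in \S\ref{subsec:filtration}.

\subsection{Proof of Theorem \ref{thm:B}}
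We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$, $a=n_1$,
$b=n-n_1$, $\rho=\chi_2\times\dots\times\chi_k$ and $\pi=\chi_1\times\rho$. By the
induction hypothesis, $V_{b-k+2}$ acts trivially on $\tau=E^{k-1}(\rho)$. Applying
Lemma \ref{lem:commute} $k-2$ times gives
\begin{equation}\label{eq:iterate}
E^{k-1}(\sigma*(\rho|_{P_b}))\cong\sigma*\tau
\end{equation}
for every finite-dimensional $\sigma$.

Take $\pi^j$ and $\sigma_j$ from Lemma \ref{lem:filtration}. The group $V_{n-k+2}$
acts trivially on $\sigma_j*\tau$, and $\psi$ is non-trivial on it, so
$\Phi(\sigma_j*\tau)=0$. By \eqref{eq:iterate}, $E^k(\pi^j/\pi^{j+1})=0$. Hence
$E^k(\pi^j)=E^k(\pi)$ for all $j$, by exactness. Corollary \ref{cor:intersect},
Lemma \ref{lem:filtration}(ii) and \eqref{eq:iterate} now give
$$E^k(\pi)=E^k(\pi^\infty)\cong E^{k-1}\bigl((\chi_1|_{G_{a-1}})*(\rho|_{P_b})\bigr)
\cong(\chi_1|_{G_{a-1}})*\tau.$$
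By \eqref{eq:restrict}, $V_{n-k+1}$ acts trivially on this representation, and its
restriction to $G_{n-k}$ is $\chi_1|_{G_{a-1}}\times\tau|_{G_{b-k+1}}$. The
induction hypothesis identifies the second factor. \qed

\section{Proofs of the lemmas on induced representations}\label{sec:lemmas}

\subsection{Twisted coinvariants of a product (Proof of Lemma \ref{lem:commute})}
\label{subsec:commute}
Let $I=\sigma*\tau$, let $\eta$ be the inducing representation, and let
$L=F^a\subset V_n$ be the kernel of the projection $V_n\to V_b$. Both $\eta$ and
$\psi$ are trivial on $L$, so $\cN(\eta)=\sigma\otimes\cN(\tau)$. Apply Corollary
\ref{cor:key} to $\tau$. It shows that $\eta\to\eta/\cN(\eta)$ has a continuous
linear section. It also shows that the components of $h$ give continuous
operators $h_j$ on $\eta$ with
\begin{equation}\label{eq:divide}
w=\sum_j\bigl(\dot\eta(e_j)-\dot\psi(e_j)\bigr)h_jw\qquad\text{for all }w\in\cN(\eta).
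\end{equation}

Restricting functions to $P_{n-1}$ and reducing their values modulo $\cN(\eta)$
defines a morphism
$$R:I\longrightarrow\Ind_{Q_{a,b-1}}^{P_{n-1}}\bigl(\eta/\cN(\eta)\bigr)
=\nu^{1/2}\otimes(\sigma*\Phi(\tau)).$$
It kills $\cN(I)$, by \eqref{eq:restrict} and because $P_{n-1}$ fixes $\psi$. By
the open mapping theorem it is enough to show that $R$ is onto and that
$\Ker R\subset\cN(I)$.

\smallskip\noindent
\emph{Step 1. Localization and surjectivity.}
View $I$ as the space of smooth sections of a bundle with fiber $\eta$ over
$X=P_{(a,b-1)}\backslash G_{n-1}$. The map $g\mapsto g^{-1}L$ identifies $X$ with
the Grassmannian of $a$-dimensional subspaces of $V_n$. The subspaces on which
$\dot\psi$ vanishes are those contained in $\{v_{n-1}=0\}$. They form a closed
submanifold $Z$, which is the orbit $Q_{a,b-1}\backslash P_{n-1}$.

Near any point of $X$ choose a smooth lift $x\mapsto g_x\in G_{n-1}$ with
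$g_x\in P_{n-1}$ for $x\in Z$. For $l$ in a real basis of $L$ put
$t_l(x)=-i\dot\psi(g_x^{-1}l)$. These real functions cut out $Z$, and their
differentials are independent along $Z$. To see this, write the subspaces near a
point of $Z$ as graphs of linear maps. Then the $t_l$ are the real coordinates of
one row of the matrix of the map, up to an invertible change of frame.

So $X$ is covered by finitely many open sets $U$, each with such a lift, of two
kinds: either some $t_l$ has no zeros on $U$, or $U$ is a coordinate cube centered
on $Z$ with the $t_l$ among its coordinates. The lift identifies the sections
compactly supported in $U$ with $C_c^\infty(U,\eta)$. The map $R$ is
$C^\infty(X)$-linear, and $\cN(I)$ is a $C^\infty(X)$-submodule by
\eqref{eq:restrict}. By a partition of unity we may therefore work in one $U$. A
function in $C_c^\infty(U\cap Z,\eta/\cN(\eta))$ lifts to $\eta$ by the linear
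section and then extends to $U$. Hence $R$ is onto.

\smallskip\noindent
\emph{Step 2. Sections that vanish on $Z$.}
For $v\in V_n$ and $f\in C_c^\infty(U,\eta)$, the section
\begin{equation}\label{eq:element}
x\longmapsto\bigl(\dot\eta(v)-\dot\psi(g_x^{-1}v)\bigr)f(x)
\end{equation}
lies in $\cN(I)$. Indeed, if $g_x^{-1}v=\sum_jc_j(x)e_j$, then by
\eqref{eq:restrict} it equals $\sum_j(\dot I(e_j)-\dot\psi(e_j))(c_jf)$. Taking
$v=l$ we get $t_lf\in\cN(I)$. By Taylor's formula, every element of
$C_c^\infty(U,\eta)$ vanishing on $Z$ has the form $\sum_lt_lf_l$ with
$f_l\in C_c^\infty(U,\eta)$. So it lies in $\cN(I)$.

\smallskip\noindent
\emph{Step 3. The kernel of $R$.}
Let $f\in C_c^\infty(U,\eta)$ satisfy $Rf=0$. Then $f(x)\in\cN(\eta)$ for $x\in Z$.
Put
$$f'(x)=\sum_j\bigl(\dot\eta(e_j)-\dot\psi(g_x^{-1}e_j)\bigr)h_jf(x).$$
This is a sum of sections of the form \eqref{eq:element}, so $f'\in\cN(I)$. For
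$x\in Z$ the element $g_x$ fixes $\psi$, so $f'(x)=f(x)$ by \eqref{eq:divide}. By
Step 2, $f-f'\in\cN(I)$. \qed

\subsection{The two orbits on a Grassmannian (Proof of Lemma \ref{lem:filtration})}
\label{subsec:filtration}
View $\pi$ as the space of smooth sections of a bundle over
$P_{(a,b)}\backslash G_n$. Taking the span of the last $b$ rows identifies the base
with the Grassmannian of $b$-dimensional spaces of rows. The spaces containing
$(0,\dots,0,1)$ form a closed submanifold $C$, which is the orbit
$Q_{a,b}\backslash P_n$. Let $\pi^j$ consist of the sections whose derivatives of
order less than $j$ vanish on $C$.

\smallskip\noindent
\emph{Step 1. The closed orbit.}
The $j$-th derivative identifies $\pi^j/\pi^{j+1}$ with the space of sections over
$C$ of our bundle tensored with the $j$-th symmetric power of the conormal bundle.
For surjectivity, use homogeneous polynomials in local normal coordinates and a
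partition of unity. The normal space at the base point is
$\Lie G_n/(\Lie P_{(a,b)}+\Lie P_n)$, the space of the first $a$ entries of the
last row. An element of $Q_{a,b}$ with upper left block $A\in G_a$ acts on it by
right multiplication by $A^{-1}$. This proves (i), with
$\sigma_j=\chi\nu^{1/2}\otimes_\R\Sym^j_\R(F^a)$.

\smallskip\noindent
\emph{Step 2. A description of $\pi^\infty$.}
All our constructions commute with twisting by a character of the determinant, so
we may assume that $\chi=\nu^{-b/2}$. Put $\rho_1=\rho\nu^{-a/2}$. An element of
$\pi$ now depends only on the last $b$ rows. It is a smooth function $f$ on the
$b\times n$ matrices of rank $b$ such that
\begin{equation}\label{eq:homog}
f(Bx)=\rho_1(B)f(x)\qquad(B\in G_b).
\end{equation}
Write $x=(y\,|\,z)$, where $z\in F^b$ is the last column. Then $C$ is given by
$\rk y<b$.

Let $f$ be a smooth function on $\{\rk y=b\}$ satisfying \eqref{eq:homog}. We claim
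that its extension by zero lies in $\pi^\infty$ if and only if
$y\mapsto f(y\,|\,\cdot)$ is a smooth map to $\Sc(F^b,\rho)$. By \eqref{eq:homog},
the second condition means that all derivatives of $f$ at $x=(y\,|\,z)$ decrease
rapidly in $z$, in every seminorm, uniformly on the compact set $\{yy^*=1\}$. For
such $x$ put
$$\lambda=(1+z^*z)^{1/2},\qquad B=(1+zz^*)^{1/2},\qquad x_0=B^{-1}x.$$
Then $\|B\|\le2\lambda$, and $x_0$ runs over all points of the compact set
$\{x_0x_0^*=1\}$ outside $\{\rk y<b\}$. The distance from $x_0$ to $\{\rk y<b\}$ is
the smallest singular value of $B^{-1}y$, which is $\lambda^{-1}$. By Taylor's
formula and \eqref{eq:homog}, the first condition therefore means that all
derivatives of $f$ at $x_0$ are $O(\lambda^{-N})$, for every $N$ and in every
seminorm. Finally,
$$f^{(j)}(x)(Bu_1,\dots,Bu_j)=\rho_1(B)\,f^{(j)}(x_0)(u_1,\dots,u_j).$$
By \eqref{eq:growth}, passing from $x$ to $x_0$ or back costs only a power of
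$\lambda$ and a change of seminorm. This proves the claim.

\smallskip\noindent
\emph{Step 3. The open orbit.}
Define $\tau\in\Rep(P_{b+1})$ on the space $\Sc(F^b,\rho)$ by
$$\left(\tau\begin{pmatrix}B&u\\0&1\end{pmatrix}\varphi\right)(z)
=\nu(B)^{-1/2}\rho(B)\,\varphi\bigl(B^{-1}(z+u)\bigr).$$
For $f\in\pi^\infty$ and $g\in P_n$ put
$\tilde f(g)(z)=f\bigl((0\,|\,1_b\,|\,z)g\bigr)$, where the zero block has $a-1$
columns. If $q\in Q_{a-1,b+1}$ has lower right block
$\left(\begin{smallmatrix}B&u\\0&1\end{smallmatrix}\right)$, then
$$(0\,|\,1_b\,|\,z)\,q=B\,\bigl(0\,|\,1_b\,|\,B^{-1}(z+u)\bigr).$$
So \eqref{eq:homog} becomes the equivariance condition defining
$(\chi|_{G_{a-1}})*\tau$. For $g\in G_{n-1}$ with last $b$ rows $y$ we have
$\tilde f(g)=f(y\,|\,\cdot)$. By Step 2 the equivariant map $f\mapsto\tilde f$ is
therefore bijective, and by the closed graph theorem it is an isomorphism
$$\pi^\infty\cong(\chi|_{G_{a-1}})*\tau.$$

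For $u\in V_{b+1}=F^b$ we have
$(\dot\tau(u)-\dot\psi(u))\varphi=\psi\,\partial_u(\psi^{-1}\varphi)$. By Lemma
\ref{lem:Poincare}, the map $\varphi\mapsto\int\psi(z)^{-1}\varphi(z)\,dz$
identifies $\tau/\cN(\tau)$ with the space of $\rho$. A change of variables shows
that $B\in P_b$ acts there by $\nu(B)^{1/2}\rho(B)$. Thus
$\Phi(\tau)\cong\rho|_{P_b}$, and (ii) follows from Lemma \ref{lem:commute}. \qed

\end{document}
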